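\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{que}[prop]{Question}
\newtheorem{say}[prop]{}
\newtheorem{defn}[prop]{Definition}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\bk}{\Bbbk}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\Proj}{\mathrm{Proj}}
\newcommand{\ini}{\mathrm{in}}
\numberwithin{equation}{section}

\title[Finite generation and Hilbert's tenth problem]{Finite generation, Koll\'ar valuations and Hilbert's tenth problem}
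\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that every Diophantine equation can be encoded in the set of finitely generated valuations, and in the set of Koll\'ar valuations, in the dual complex of a klt singularity with a fixed complement. As a consequence, for one fixed singularity, no algorithm decides whether a rational simplex contains a finitely generated valuation of maximal rational rank, or whether it contains a Koll\'ar valuation. The same holds for Fano varieties.
\end{abstract}

\maketitle

\section{Introduction}

The canonical degenerations of K-stability theory come from quasi-monomial valuations, and the hardest step in constructing them is the finite generation of an associated graded ring \cite{LXZ22, XZ25}. This led Liu and Xu to the following problem.

\begin{que}[{\cite[Questions 1.1 and 1.2]{LX24}}]\label{q-fg}
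Let $X$ be a klt Fano variety with anticanonical ring $R$, or let $x\in X=\Spec(R)$ be a klt singularity. Let $D$ be a $\bQ$-complement. For which $v$ in the dual complex $\cD(X,D)$ is $\Gr_vR$ finitely generated?
\end{que}

\begin{defn}
We call $v$ \emph{finitely generated} if $\Gr_vR$ is finitely generated. Such a valuation is \emph{special} if $X$ is Fano and $\Proj(\Gr_vR)$ is klt. It is a \emph{Koll\'ar valuation} if $x\in X$ is a singularity and $\Spec(\Gr_vR)$ is klt.
\end{defn}

By \cite{XZ25}, the last notion agrees with the one defined by Koll\'ar models.

\begin{que}[{\cite[Question 1.5]{LX24}}]\label{q-kv}
Assume that $x$ is the only lc center of $(X,D)$. What is the shape of the set of Koll\'ar valuations in $\cD(X,D)$?
\end{que}

Rational points of $\cD(X,D)$ are finitely generated by \cite{BCHM}. Both properties pass from $v$ to a neighborhood of $v$ in the smallest rational subspace containing it \cite{LX18}, and the Koll\'ar valuations form a path connected set \cite{LX24}. The first failures of finite generation were found in \cite{AZ22, LXZ22}, and Peng \cite{Pen25} described the special valuations of smooth del Pezzo surfaces with a nodal anticanonical curve. Recently Liu \cite{Liu26} disproved the local closedness conjecture of \cite{LX24}. In his example the special valuations still have a finite description: up to one isolated point, they are the translates of a polygon by a reflection group.

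Our main result shows that, in general, neither question has an effective answer on simplices. Fix a log resolution of $(X,D)$. A \emph{rational simplex} is the relative interior $C$ of a simplex with rational vertices inside a cell of $\cD(X,D)$. A valuation in $C$ has \emph{maximal rank} if its rational rank is $\dim C+1$.

\begin{thm}\label{thm-main}
There is a klt Fano variety $X$ with a complement $D$, such that no algorithm decides either of the following for a given rational simplex $C\subset \cD(X,D)$:
\begin{enumerate}
\item whether $C$ contains a finitely generated valuation of maximal rank;
\item whether $C$ contains a special valuation.
\end{enumerate}
The same holds, with Koll\'ar valuations in \textup{(2)}, for a klt singularity $x\in X$ and a $\bQ$-complement $D$ whose only lc center is $x$.
\end{thm}

Here $(X,D)$ is fixed, and the input is just the list of vertices of $C$. Problem (1) is the same as asking whether the finitely generated locus has nonempty interior in $C$. One can also remove the complement and the simplex from the statement.

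\begin{cor}\label{cor-values}
There is a klt singularity $x\in (X,\Delta)$ with three rational functions $f_1,f_2,f_3$, such that no algorithm decides whether a given triple of integers equals $(v(f_1),v(f_2),v(f_3))$ for some Koll\'ar valuation $v$.
\end{cor}

Both statements follow from a universality theorem, in the spirit of Murphy's law \cite{Vak06}.

\begin{thm}\label{thm-universal}
Let $f\in\bZ[a_1,\dots,a_d]$, and let $Z(f)$ be its set of zeros in positive integers. There are a klt Fano variety $X$ with a complement $D$, an integer $r\ge d$, an open convex rational polyhedron $Q\subset \bR^{r+1}$, a closed convex rational polyhedron $P\subset\bR^r$, and rational piecewise linear embeddings of $Q$ and $P$ in $\cD(X,D)$, with the following properties.
\begin{enumerate}
\item There is an open set $Q^+\subseteq Q$ such that a point of $Q$ of rational rank $r+2$ is finitely generated if and only if it lies in $Q^+$. Rounding the first $d$ coordinates to the nearest integers gives a locally constant map from $Q^+$ onto $Z(f)$.
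\item The first $d$ coordinates give a bijection from the set of special valuations in $P$ to $Z(f)$.
\end{enumerate}
The same holds for a klt singularity as in Theorem \ref{thm-main}.
\end{thm}

The variety $X$ is a product of copies of three Fano varieties, of dimension three or four. Each of them carries a small family of lc places on which we see one arithmetic condition. On a quartic threefold, a valuation with weights $(m,e)$ is special exactly when $e/m$ is an integer (Section \ref{s-conic}). On the symmetric square of a cubic surface, finite generation tests whether two ratios have the same integer part (Section \ref{s-sym}). On a cluster variety, the special valuations satisfy a quadratic inequality (Section \ref{s-cluster}). In Section \ref{s-dio} we combine these conditions to define squaring.

The symmetric square uses a mechanism known from SAGBI bases of invariant rings, where the choice of a leading term in an orbit sum can destroy finite generation \cite{Gob95, Rei03, TT04}. Recovering squaring from common multiples of consecutive integers goes back to J.~Robinson \cite{Rob49}, and combining divisibility with a growth condition goes back to Kosovskii \cite{Kos74}. Divisibility alone would not suffice \cite{Bel76, Lip78}. We also use Liu's theorems on affine log Calabi--Yau varieties, recalled in Theorem \ref{thm-liu}.

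Our results concern the existence of a valuation in a given family. We do not know whether finite generation is decidable for a single lc place with algebraic weights.

\medskip

\noindent{\bf Notation and Conventions}: We work over an algebraically closed field $\bk$ of characteristic zero, with the terminology of \cite{Kol13}. For real numbers $\alpha,\beta$ we write
\[
\alpha\asymp\beta \quad\text{if}\quad \alpha,\beta\in(n,n+1)\text{ for some }n\in\bZ .
\]
If $v$ is a monomial valuation on a Laurent polynomial ring, we identify the associated graded ring of a subring with the span of the initial forms $\ini_v(g)$ of its elements.

\section{Preliminaries}

\begin{say}
We call $(X,D)$ a \emph{Fano compactification} of $U=X\setminus D$ if $X$ is a klt Fano variety, $D$ is reduced, $K_X+D\sim0$ and $(X,D)$ is lc. We fix a sufficiently divisible $l$ and put $R=\bigoplus_kH^0(X,klD)$. Each summand is a subspace of $\cO(U)$, so there is a surjection $\Gr_vR\to\Gr_v\cO(U)$.

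An lc place $v$ of $(X,D)$ is \emph{maximal} if there is no lc place $w\ne v$ with $w(g)\ge v(g)$ for all $g\in\cO(U)$.
\end{say}

\begin{thm}[{\cite[Corollary 1.2 and Theorem 1.3]{Liu26}}]\label{thm-liu}
Let $(X,D)$ be a Fano compactification of $U$.
\begin{enumerate}
\item The sets of finitely generated lc places and of special lc places are invariant under $\mathrm{Aut}(U)$.
\item An lc place is special if and only if it is finitely generated and maximal. In particular, a divisorial lc place is special if and only if it is maximal.
\end{enumerate}
\end{thm}

\begin{say}[Products]\label{say-product}
Let $(X_i,D_i)$ be finitely many Fano compactifications of varieties $U_i$. Their product is a Fano compactification of $U=\prod U_i$, and its cone of lc places is the product of the cones of lc places. For $v=(v_i)$, the filtration on $\cO(U)=\bigotimes\cO(U_i)$ is the tensor product filtration. So $\Gr_v\cO(U)=\bigotimes\Gr_{v_i}\cO(U_i)$, and $\Gr_vR$ is the Segre product of the rings $\Gr_{v_i}R_i$. This gives the following.
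\begin{enumerate}
\item If every $v_i$ is finitely generated (resp.\ special), then so is $v$.
\item If $v$ is finitely generated, then so is every ring $\Gr_{v_i}\cO(U_i)$.
\item If $v$ is special, then every $v_i$ is maximal. Indeed, replacing $v_i$ by a larger lc place makes $v$ larger.
\end{enumerate}
\end{say}

\begin{say}[Piecewise linear families]\label{say-pl}
A family $v_\alpha$ of lc places, parametrized by a rational polyhedral cone, is \emph{rational piecewise linear} if each function $\alpha\mapsto v_\alpha(g)$ is piecewise linear, with finitely many pieces and rational coefficients. The value of $v$ on a divisor of a log resolution is a difference of two minima of finitely many values $v(g)$. So such a family is a rational piecewise linear map to the cone over $\cD(X,D)$. By a rational piecewise linear embedding of a polyhedron $P$, we mean an injective family of this kind over the cone over $\{1\}\times P$.
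\end{say}

\begin{say}[Cones]\label{say-cone}
We pass to singularities as in \cite[Example 3.5]{LX24}. Let $(X,D)$ be a Fano compactification, with $R$ generated in degree one. The vertex $o\in\widehat X=\Spec(R)$ is klt. Let $\mathfrak m$ be its ideal, and let $s\in R_1$ be the section defining $lD$. Then $(\widehat X,\frac1l\mathrm{div}(s))$ is lc. Take two general elements $h_1,h_2$ of $(s)+\mathfrak m^2$ and put $\widehat D=\frac1{2l}\mathrm{div}(h_1h_2)$. Near $o$, the pair $(\widehat X,\widehat D)$ is lc, and it is klt outside $o$.

For an lc place $v$ of $(X,D)$, normalized by $v(D)=1/l$, define
\[
\hat v\Big(\sum_k s_k\Big)=\min_k\{k+v(s_k)\},\qquad s_k\in R_k,
\]
where $v(s_k)$ is the vanishing order of the section $s_k$. Then $\hat v(s)=\hat v(\mathfrak m^2)=2$ and $A_{\widehat X}(\hat v)=2/l$. So $v\mapsto\hat v$ is a rational piecewise linear embedding of $\cD(X,D)$ in $\cD(\widehat X,\widehat D)$. It preserves the rational rank, and $\Gr_{\hat v}\cO_{\widehat X,o}\cong\Gr_vR$. Hence $\hat v$ is finitely generated (resp.\ a Koll\'ar valuation) if and only if $v$ is finitely generated (resp.\ special).
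\end{say}

\section{Two conic bundles}\label{s-conic}

\begin{say}
We consider the affine hypersurface
\[
U=(x^2+y^2-qxy+c=0)
\]
in two cases: the surface $S\subset\bA^3$ with $(q,c)=(t_1,1)$, and the threefold $T\subset\bA^4$ with $(q,c)=(t_1t_2,\,t_1^3+t_2^3+1)$. Both are smooth by the Jacobian criterion. Their projective closures are
\begin{align*}
\overline S&=\big(w(x^2+y^2)-t_1xy+w^3=0\big)\subset\bP^3,\\
\overline T&=\big(w^2(x^2+y^2)-t_1t_2xy+w(t_1^3+t_2^3)+w^4=0\big)\subset\bP^4 .
\end{align*}
In both cases the anticanonical divisor $D=(w=0)$ is the union of the coordinate hyperplanes in a projective space. So the closure is normal, and the pair is lc by inversion of adjunction. As $D$ is Cartier and $U$ is smooth, the closure is klt. Thus these are Fano compactifications, and we may use their homogeneous coordinate rings as $R$.

Put $y_0=x$, $y_1=y$ and $y_{n+1}+y_{n-1}=qy_n$ for $n\in\bZ$. Then $y_{n-1}y_{n+1}=y_n^2+c$, and $y_n\mapsto y_{n+1}$ defines an automorphism $\tau$ of $U$.

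Let $K$ be the completion of $\bk(t)$ with respect to $-\deg$, where $t$ stands for the variables $t_i$. By Hensel's lemma there is $\lambda\in K$ with $\lambda+\lambda^{-1}=q$ and $\deg\lambda=\deg q$. Put $\xi=y-\lambda^{-1}x$. The equation of $U$ becomes $\xi\cdot(y-\lambda x)=-c$. So $\cO(U)\subset K[\xi^{\pm1}]$, and
\[
y_n=\frac{\lambda^n\xi+c\lambda^{-n}\xi^{-1}}{\lambda-\lambda^{-1}} .
\]
For $m>0$ and $e\in\bR$, let $v_{m,e}$ be the multiple of $-\deg$ on $K$ with $v_{m,e}(q)=-m$, extended monomially in $\xi$ by $v_{m,e}(\xi)=\frac12v_{m,e}(c)+e$. Then
\begin{equation}\label{eq-values}
v_{m,e}(y_n)=\begin{cases} m-|e-nm| &\text{on } S,\\ \frac m4-|e-nm| &\text{on } T.\end{cases}
\end{equation}
Since $\tau^*\xi=\lambda\xi$, the automorphism $\tau$ sends $v_{m,e}$ to $v_{m,e-m}$.

The initial form of $x$ is a nonconstant Laurent polynomial in $\xi$, so $v_{m,e}$ is monomial on $\bk(x,t)$. The form trivializing the log canonical divisor is
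\[
\frac{qx}{2y-qx}\cdot\frac{dx}{x}\wedge\bigwedge_i\frac{dt_i}{t_i}.
\]
Its first factor has valuation zero, because $2y-qx=\xi-c\xi^{-1}$. Therefore the $v_{m,e}$ are lc places, and they form a rational piecewise linear family.
\end{say}

\begin{prop}\label{prop-div}
On $T$, every $v_{m,e}$ is finitely generated. It is special, or equivalently maximal, if and only if $e/m\in\bZ$.
\end{prop}

\begin{proof}
By Theorem \ref{thm-liu} we may assume $0\le e<m$. For $v=v_{m,e}$, we have $v(t_i)=-\frac m2$, $v(x)=\frac m4-e$ and $v(y)=e-\frac{3m}4$. So the initial form of the quartic is
\[
F_v=\begin{cases} w(t_1^3+t_2^3)-t_1t_2xy &\text{if } 0<e<m,\\ w^2y^2+w(t_1^3+t_2^3)-t_1t_2xy &\text{if } e=0.\end{cases}
\]
It is linear in $x$ with coprime coefficients, hence irreducible. The initial forms of $w,x,t_1,t_2$ are algebraically independent. So the kernel of $\bk[w,x,y,t_1,t_2]\to\Gr_vR$ is a prime of height at most one containing $F_v$, and it equals $(F_v)$. Comparing Hilbert functions, the map is surjective.

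If $0<e<m$, then $(F_v=0)$ is singular along the divisor $(t_1=t_2=0)$, so $v$ is not special.

If $e=0$, completing the square turns the affine part of $(F_v=0)$ into
\[
y'^2+t_1^3+t_2^3-\tfrac14(t_1t_2x)^2=0 .
\]
It is singular only along the $x$-axis, where the sections $x=\text{const}$ have $D_4$ singularities. So it is canonical. The divisor $(w=0)$ is still a union of coordinate planes, and inversion of adjunction shows as before that $(F_v=0)$ is klt.
\end{proof}

In the rest of this section we work on $S$. The ring $\cO(S)$ is the cluster algebra of the Kronecker quiver, with cluster variables $y_n$. By \cite[Theorem 2.8]{SZ04}, the cluster monomials and the Chebyshev polynomials in $q$ form a basis of it. Hence so does
\[
\cB=\{y_n^iy_{n+1}^j\mid n\in\bZ,\ i>0,\ j\ge0\}\cup\{q^k\mid k\ge0\}.
\]

\begin{lem}\label{lem-basis}
On $S$, the valuations $v_{m,e}$ have the following properties.
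\begin{enumerate}
\item They are monomial in each pair $(y_k,y_{k+1})$, and
\[
v_{m,e}\Big(\sum_{\theta\in\cB}c_\theta\theta\Big)=\min\{v_{m,e}(\theta)\mid c_\theta\ne0\}.
\]
\item If $e/m\notin\bZ$, the initial forms of the $\theta\in\cB$ are, up to scalars, distinct Laurent monomials in $x,y$. They depend only on the integer part of $e/m$.
\item If $m<m'\le2m$ and $e/m-e/m'\ge3$, then $v_{m,e}(g)+v_{m',e}(g)\le0$ for every nonzero $g\in\cO(S)$.
\end{enumerate}
\end{lem}

\begin{proof}
On the cone $0<e<m$, the values of $y_n$ and $q$ are linear forms in $(m,e)$. By \eqref{eq-values}, their coefficient vectors are
\[
(1-n,1)\ \text{ for } n\ge1,\qquad (n+1,-1)\ \text{ for } n\le0,\qquad (-1,0)\ \text{ for } q .
\]
The cones spanned by the vectors of $y_n$ and $y_{n+1}$ tile the complement of the ray $\bR_{>0}(-1,0)$. So distinct elements of $\cB$ give distinct linear forms, and the forms of $y_k$ and $y_{k+1}$ are independent. Applying $\tau$, the same holds on every cone $nm<e<(n+1)m$.

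This gives (1) when $e/m$ is irrational, and then in general by continuity. If the valuation of a Laurent polynomial is linear on an open convex cone of monomial valuations, then its initial form is one fixed term on that cone. This gives (2).

For (3), it suffices by (1) to treat $g\in\cB$, hence to treat $q$ and the $y_n$. This is clear for $q$. For $y_n$, the sum is
\[
m+m'-m\Big|\frac em-n\Big|-m'\Big|\frac e{m'}-n\Big|\ \le\ 3m-m\Big(\frac em-\frac e{m'}\Big)\ \le\ 0 .\qedhere
\]
\end{proof}

\section{The symmetric square}\label{s-sym}

Let $\sigma$ be the involution exchanging the factors of $\overline S\times\overline S$, and let $Y$ be the quotient. The fixed locus has codimension two, and $\sigma$ preserves the product of the two volume forms. So $Y$ is a Fano compactification of $\mathrm{Sym}^2S$, with anticanonical ring $\bigoplus_k(R_k\otimes R_k)^\sigma$.

The product of $v_{m,e}$ and $v_{m',e'}$ is a monomial valuation on $\bk(x,y,x',y')$. Its restriction to $\bk(Y)$ is an lc place, which we denote by $[m,e;m',e']$. Any two extensions of a valuation to a Galois extension are conjugate, so this restriction determines the unordered pair $\{(m,e),(m',e')\}$.

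\begin{prop}\label{prop-sym}
Let $H\subset\bR^4$ be one of the hyperplanes $(m=m')$ and $(e=e')$. Let $(m,e,m',e')$ be a point of $H$ with positive coordinates, and put $\nu=[m,e;m',e']$.
\begin{enumerate}
\item If $e/m\asymp e'/m'$, then $\nu$ is finitely generated.
\item Assume that the point lies in no proper rational subspace of $H$. If the ring $\Gr_\nu\cO(\mathrm{Sym}^2S)$ is finitely generated, then $e/m\asymp e'/m'$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $v=v_{m,e}$ and $v'=v_{m',e'}$.

(1) The vector $(m-m',e-e')$ is a real multiple of a rational vector. This remains true after applying a power of $\tau\times\tau$. So by Theorem \ref{thm-liu}, we may assume that it holds and that $0<e<m$ and $0<e'<m'$. Let $\delta\in\bR^2$ be the difference of the weight vectors of $v$ and $v'$ on $(x,y)$. It is again a multiple of a rational vector.

Both $v$ and $v'$ are positive on $x$ and $y$. So for both of them, the initial form of $q=(x^2+y^2+1)/(xy)$ is $1/(xy)$. The space $R_k\subset\cO(S)$ has a basis consisting of the monomials in $x,y,q$ of degree at most $k$ which are not divisible by $xyq$. Their initial exponents run exactly once through the lattice points of $k\Pi$, where $\Pi$ is the triangle with vertices $(1,0)$, $(0,1)$, $(-1,-1)$. Write $g_\mu$ for the basis element with initial exponent $\mu$.

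Let $A$ be the semigroup ring of the cone over $\Pi\times\Pi$. Let $A_0$ (resp.\ $A_-$) be the span of the monomials $(k,\mu,\mu')$ for which $\langle\delta,\mu-\mu'\rangle$ is zero (resp.\ negative). The valuations of $g_\mu\otimes g_{\mu'}$ and $g_{\mu'}\otimes g_\mu$ differ by $\langle\delta,\mu-\mu'\rangle$. The initial forms of the orbit sums are linearly independent, so they span the associated graded ring of $\bigoplus_k(R_k\otimes R_k)^\sigma$. Thus this ring is $A_0^\sigma\oplus A_-$.

The larger ring $A_0\oplus A_-$ is the semigroup ring of a rational polyhedral cone, and it is integral over $A_0^\sigma\oplus A_-$. We conclude by the Artin--Tate lemma.

(2) Suppose that $e/m\not\asymp e'/m'$. Both ratios are irrational. After exchanging the factors, there is an integer $n\ge1$ with
\[
e/m<n<e'/m'<n+1 .
\]
For $\theta\in\cB$, put $\delta(\theta)=v(\theta)-v'(\theta)$. On the neighborhood of our point in $H$ where the two integer parts are constant, each $\delta(\theta)$ is a rational linear form. By Lemma \ref{lem-basis}(2), the monomials $[\theta,\theta']=\ini_v(\theta)\otimes\ini_{v'}(\theta')$ are distinct, and they are constant on this neighborhood.

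The sums $\theta\otimes\theta'+\theta'\otimes\theta$ form a basis of $\cO(\mathrm{Sym}^2S)$. So $G_\nu=\Gr_\nu\cO(\mathrm{Sym}^2S)$ is spanned by
\begin{equation}\label{eq-span}
[\theta,\theta']\ \text{ for } \delta(\theta)<\delta(\theta'),\qquad [\theta,\theta']+[\theta',\theta]\ \text{ for } \delta(\theta)=\delta(\theta').
\end{equation}
In particular, $[\theta,\theta']\notin G_\nu$ if $\delta(\theta)>\delta(\theta')$.

Finitely many of the elements \eqref{eq-span} generate $G_\nu$. A rational linear form which vanishes at our point vanishes on all of $H$. So these generators also lie in $G_{\tilde\nu}$ for every $\tilde\nu$ in $H$ close to $\nu$, and $G_\nu\subseteq G_{\tilde\nu}$.

On the other hand, \eqref{eq-values} gives
\begin{align*}
\delta(y_n)&=(m-m')+(e-nm)+(e'-nm'),\\
\delta(y_{n+1})&=(e-e')-n(m-m').
\end{align*}
The second form is nonzero on $H$, as $n\ge1$. It vanishes on the plane $(m=m',\,e=e')$, and the first form does not. So the two forms are independent on $H$. Hence we can choose $\tilde\nu$ close to $\nu$, and $(i,j)\in\bZ^2$, such that $i\delta(y_n)+j\delta(y_{n+1})$ is negative at $\nu$ and positive at $\tilde\nu$. Write $y_n^iy_{n+1}^j=\theta/\theta'$, where $\theta,\theta'\in\cB$ are monomials in $y_n,y_{n+1}$. Then $[\theta,\theta']$ lies in $G_\nu$ but not in $G_{\tilde\nu}$, a contradiction.
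\end{proof}

\section{A cluster variety}\label{s-cluster}

Let $W\subset\bA^6\times\bG_m$, where $u$ is the coordinate on $\bG_m$, be defined by
\[
x_1x_1'=1+x_2^2,\qquad x_2x_2'=x_1^2+x_3^2,\qquad x_3x_3'=1+ux_2^2 .
\]
By \cite[Theorem 1.20 and Corollary 1.21]{BFZ05}, $\cO(W)$ is the cluster algebra of the acyclic quiver $1\rightrightarrows2\rightrightarrows3$ with one invertible frozen variable $u$. The variables $\hat y_j$ of the initial seed, whose exponents are the columns of the extended exchange matrix $(b_{ij})$, are
\[
\hat y_1=x_2^{-2},\qquad \hat y_2=x_1^2x_3^{-2},\qquad \hat y_3=ux_2^2 .
\]
Treating the cases $x_2\ne0$ and $x_2=0$ separately, one sees that $W$ is a smooth complete intersection. Its residue form is the invariant volume form $\Omega$ of the torus with coordinates $x_1,x_2,x_3,u$. Up to sign, $\Omega$ has the same expression in every cluster.

\begin{lem}
$W$ has a Fano compactification. For any cluster, its lc places are the valuations which are monomial in that cluster and $u$.
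\end{lem}

\begin{proof}
Take a log smooth compactification $(V,B)$ such that $B$ is the support of an ample effective divisor. Then $B$ is $\bQ$-linearly equivalent to a big klt boundary. The divisor $\mathrm{div}(\Omega)+B$ is effective and supported on $B$. It has Iitaka dimension zero, since $W$ contains a torus. By \cite{BCHM}, a $(K_V+B)$-MMP contracts this divisor and does not change $W$. It ends with an lc pair $(V',B')$ such that $K_{V'}+B'\sim0$ and $V'$ is of Fano type.

The ample model of $B'$ is a klt Fano variety. The complement of the image of $B'$ in it is $\Spec\,\cO(V'\setminus B')=W$. The resulting pair is crepant birational to the toric pair of any cluster, which gives the last statement.
\end{proof}

Putting $y_{-2}=x_1/x_3$ and $y_{-1}=x_2$, we have $x_1'=y_0/x_3$ and $x_2'=x_3^2y_{-3}$. So
\begin{equation}\label{eq-inclusion}
\cO(W)\subset\cO(S)[x_3^{\pm1},u^{\pm1}].
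\end{equation}
For $0<m<m'$ and $e>0$, let $w_{m,m',e}$ be the monomial valuation with weights
\[
(-e-m,\ -e,\ 0,\ 2e+m-m')\quad\text{on}\quad(x_1,x_2,x_3,u).
\]
By \eqref{eq-values} and Lemma \ref{lem-basis}(1), it restricts to $v_{m,e}$ on $\cO(S)$.

\begin{prop}\label{prop-cluster}
Let $w=w_{m,m',e}$.
\begin{enumerate}
\item If $e/m\asymp e/m'$, then $w$ is maximal. So it is special when $m,m',e$ are rational.
\item If $m'\le2m$ and $w$ is maximal, then $e/m-e/m'<3$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $a=m'-m$, so that $w(ux_2^2)=-a<0$.

(1) We first find a seed in which all $w(\hat y_j)$ are positive. By \cite[Proposition 3.9]{FZ07}, mutation at $k$ inverts $\hat y_k$ and replaces the other $\hat y_j$ by
\[
\hat y_j\,\hat y_k^{\max(b_{kj},0)}(1+\hat y_k)^{-b_{kj}} .
\]
Mutate alternately at $1,2,1,\dots$. After $n+2$ steps, where $n\ge0$, let $i$ be the next vertex to be mutated, and let $j$ be the other one of $1,2$. Induction on $n$ gives $b_{ij}=2$, $b_{i3}=-2n$, $b_{j3}=2n-2$, and
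\[
\hat y_i=y_{n+1}^{-2},\qquad \hat y_j=y_n^2,\qquad \hat y_3=u\,y_n^{-2n}y_{n+1}^{2n-2}.
\]
Take $n\ge1$ with $n-1<e/m'<e/m<n$. Then $w(y_n)=e-(n-1)m$ and $w(y_{n+1})=e-nm$, so $w(\hat y_3)=-a$. One more mutation, at $3$, gives the variables
\[
\hat y_i(1+\hat y_3^{-1})^{-2n},\qquad \hat y_j(1+\hat y_3)^{2n-2},\qquad \hat y_3^{-1}.
\]
Their valuations are $2(nm-e)$, $2(e-(n-1)m')$ and $a$, which are all positive.

Let $z_1,z_2,z_3$ be the cluster of this seed. An acyclic quiver has a green-to-red sequence, and this property is invariant under mutation \cite{Mul16}. So there are cluster variables $I_1,I_2,I_3$ whose $g$-vectors in this seed are the negatives of the standard basis vectors \cite[Section 2.3]{Qin24}. By \cite[Corollary 6.3]{FZ07} and \cite{DWZ10},
\[
I_k=z_k^{-1}u^{c_k}F_k(\hat y),
\]
where $c_k\in\bZ$ and $F_k$ is a polynomial with constant term $1$ in the $\hat y$-variables of this seed.

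Let $w'$ be an lc place with $w'\ge w$ on $\cO(W)$. Then $w'(z_k)\ge w(z_k)$, and $w'(u)=w(u)$ as $u$ is a unit. Since $w'$ is monomial in $z_1,z_2,z_3,u$, we also have
\[
w'(z_k^{-1}u^{c_k})\ \ge\ w'(I_k)\ \ge\ w(I_k)\ =\ w(z_k^{-1}u^{c_k}).
\]
Hence $w'(z_k)=w(z_k)$ for all $k$, and $w'=w$.

(2) We return to the initial seed. Assume $e/m-e/m'\ge3$. Then $w(u)=2e-a>0$. Let $w'$ be the monomial valuation with weights $(\frac a2,0,\frac a2,w(u))$. As $w'\ne w$, it suffices to show $w(g)\le w'(g)$ for all nonzero $g\in\cO(W)$.

The ring $\cO(W)$ is graded by $\deg x_1=\deg x_3=1$ and $\deg x_2=\deg u=0$. So we may assume that $g$ is homogeneous, of degree $k$. Multiplying by a power of $u$ and using \eqref{eq-inclusion}, we may write
\[
g=g_0+ug_1+u^2g_2+\cdots,\qquad g_0=x_3^kh,\quad 0\ne h\in\cO(S).
\]
Then $w'(g)=ak/2$, and
\begin{equation}\label{eq-first}
w(g)\le w(g_0)=v_{m,e}(h).
\end{equation}

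Let $\tilde w$ be obtained from $w$ by changing the weight of $x_3$ to $a$. It restricts to $v_{m',e}$ on $\cO(S)$. We claim that
\begin{equation}\label{eq-second}
w(g)\le\tilde w(g_0)=ak+v_{m',e}(h).
\end{equation}
Let $M$ be a monomial of $g_0$ with $\tilde w(M)=\tilde w(g_0)$, and let $-j$ be its exponent of $x_3$. If $j\le0$, then $w(g)\le w(M)\le\tilde w(M)$.

Suppose $j>0$. Since $g\in\bk[x_1^{\pm1},x_2^{\pm1},u^{\pm1}][x_3,x_3']$, the coefficient of $x_3^{-j}$ in $g$ is divisible by $(1+ux_2^2)^j$. So the terms of $g$ of the form $M(ux_2^2)^i$ add up to $M$ times a nonzero polynomial in $ux_2^2$ which is divisible by $(1+ux_2^2)^j$. Hence $M(ux_2^2)^i$ occurs in $g$ for some $i\ge j$, and
\[
w(g)\le w(M)-ia\le w(M)-ja=\tilde w(M).
\]
This proves \eqref{eq-second}. Adding \eqref{eq-first} and \eqref{eq-second}, Lemma \ref{lem-basis}(3) gives $2w(g)\le ak$, as required.
\end{proof}

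\section{Diophantine equations}\label{s-dio}

In this section we prove the results of the introduction.

\begin{say}\label{say-system}
Write $f\in\bZ[a_1,\dots,a_d]$ as a difference of two polynomials with positive coefficients. We introduce a variable for each intermediate result in evaluating them, and express products by $2ab=(a+b)^2-a^2-b^2$. This gives a system $\cS$ in variables $a_1,\dots,a_r$, whose solutions in positive integers project bijectively to $Z(f)$. It consists of affine linear equations $L(a)=0$ with integer coefficients, and of equations $a_j=a_i^2$ with $i\ne j$.

To each equation $a_j=a_i^2$ we attach the affine linear forms
\[
p=5a_i+1,\qquad N=25a_j+15a_i+2,\qquad E=N-p-\tfrac12 .
\]
The \emph{divisibility pairs} of $\cS$ are the pairs $(1,a_i)$ for $1\le i\le r$, together with $(p,N)$ and $(p+1,N)$ for each equation $a_j=a_i^2$.
\end{say}

\begin{lem}\label{lem-square}
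Let $a_i,a_j$ be positive integers.
\begin{enumerate}
\item If $a_j=a_i^2$, then $p$ and $p+1$ divide $N$, and $E/p\asymp E/(p+1)$.
\item If $p$ and $p+1$ divide $N$, and $E<4p(p+1)$, then $a_j=a_i^2$.
\end{enumerate}
\end{lem}

\begin{proof}
The equation $a_j=a_i^2$ is equivalent to $N=p(p+1)$. In that case $E=p^2-\frac12$, and both ratios lie in $(p-1,p)$.

In (2), we have $N=kp(p+1)$ with $1\le k\le4$. Modulo $5$ this reads $2\equiv2k$, so $k=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-universal}]
We construct one Fano compactification for each part. Their product works for both, using the trivial valuation on the other factor. The local statement then follows from \ref{say-cone}.

(1) Let
\[
Q=\left\{(a,\eta)\in\bR^{r+1}\ \middle|\ a_i>\tfrac12,\ \ 0<\eta<\tfrac14,\ \ |L(a)|<\tfrac12\text{ for all $L$ in }\cS\right\}.
\]
Put $s=\sum a_i$ and $M=\kappa s+\frac12$, where $\kappa$ is a large integer to be chosen. To $(a,\eta)\in Q$ we attach the lc place on a power of $Y$ with the following components:
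\begin{itemize}
\item[(a)] $[m,e+\eta;\,m,e+m-\eta]$ for each divisibility pair $(m,e)$;
\item[(b)] $[p,E;\,p+1,E]$ for each equation $a_j=a_i^2$;
\item[(c)] $[1,M;\,1+\eta,M]$.
\end{itemize}
The components (a) for the pairs $(1,a_i)$ determine the scaling and the point $(a,\eta)$. So this is a rational piecewise linear embedding. The valuation has rational rank $r+2$ exactly when $1,a_1,\dots,a_r,\eta$ are linearly independent over $\bQ$.

Each component lies on one of the hyperplanes of Proposition \ref{prop-sym}, and its three parameters are independent linear forms in $1,a,\eta$. Let $Q^+\subseteq Q$ be the open set where every component $[m,e;m',e']$ satisfies $e/m\asymp e'/m'$. By Proposition \ref{prop-sym} and \ref{say-product}(1),(2), a point of rational rank $r+2$ is finitely generated if and only if it lies in $Q^+$.

As $\eta<m/2$, the condition from (a) says that
\begin{equation}\label{eq-near}
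|e-km|<\eta\quad\text{for some }k\in\bZ .
\end{equation}
So if $a$ is a solution of $\cS$ in positive integers, then $(a,\eta)\in Q^+$ for all small $\eta$, by Lemma \ref{lem-square}(1) and because $M\notin\bZ$.

Conversely, let $(a,\eta)\in Q^+$. By \eqref{eq-near} for the pairs $(1,a_i)$, there are positive integers $\bar a_i$ with $|a_i-\bar a_i|<\eta$. In particular, rounding is locally constant on $Q^+$. We write $\bar p,\bar N,\bar E$ for the values of the forms at $\bar a$.

The condition from (c) gives $M\eta<1+\eta$, hence $s\eta<2/\kappa$. For the pairs $(p,N)$ and $(p+1,N)$, the integers $k,k'$ given by \eqref{eq-near} lie between $0$ and $N+1\le46s$. Therefore all of
\[
|L(\bar a)-L(a)|,\quad |\bar p-p|,\quad |\bar E-E|,\quad |\bar N-k\bar p|,\quad |\bar N-k'(\bar p+1)|
\]
are at most $Cs\eta$, where $C$ depends only on $\cS$. We choose $\kappa>4C$, so that they are less than $\frac12$. By integrality, $L(\bar a)=0$, and both $\bar p$ and $\bar p+1$ divide $\bar N$.

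Finally, the condition from (b) gives $E<p(p+1)$, so $\bar E<4\bar p(\bar p+1)$. By Lemma \ref{lem-square}(2), $\bar a$ is a solution of $\cS$.

(2) Let $P=\{a\in\bR^r\mid a_i\ge1,\ L(a)=0\text{ for all $L$ in }\cS\}$. To $a\in P$ we attach the lc place on a product of copies of $T$ and $W$ with the following components:
\begin{itemize}
\item[(a)] $v_{m,e}$ on $T$, for each divisibility pair $(m,e)$;
\item[(b)] $w_{p,p+1,E}$ on $W$, for each equation $a_j=a_i^2$.
\end{itemize}
This is again a rational piecewise linear embedding.

If $a$ is a solution of $\cS$ in positive integers, then every component is special by Lemma \ref{lem-square}(1) and Propositions \ref{prop-div} and \ref{prop-cluster}(1). So the product is special.

Conversely, if the product is special, then every component is maximal by \ref{say-product}(3). By Proposition \ref{prop-div}, the $a_i$ are integers, and $p$ and $p+1$ divide $N$. By Proposition \ref{prop-cluster}(2), $E<3p(p+1)$. So $a$ is a solution of $\cS$ by Lemma \ref{lem-square}(2).
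\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Every recursively enumerable set of positive integers is Diophantine, by the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Mat70}. So we can choose $f$ such that the set $A$ of first coordinates of points of $Z(f)$ is not recursive. Apply Theorem \ref{thm-universal}, and put
\[
Q_n=Q\cap\{|a_1-n|<\tfrac12\},\qquad P_n=P\cap\{a_1=n\}.
\]
Points of rational rank $r+2$ are dense in $Q$. So $n\in A$ if and only if $Q_n$ contains a finitely generated valuation of rational rank $r+2$. Likewise, $n\in A$ if and only if $P_n$ contains a special (resp.\ Koll\'ar) valuation.

The two embeddings are given by finitely many rational numbers, which do not depend on $n$. So from $n$ we can compute partitions of the images of $Q_n$ and $P_n$ into finitely many rational simplices. The points of rational rank $r+2$ in $Q_n$ are exactly the points of maximal rank in its simplices of dimension $r+1$. Thus an algorithm for either problem would decide membership in $A$.
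\end{proof}

\begin{proof}[Proof of Corollary \ref{cor-values}]
Take the singularity $x\in X$, the complement $D$, and the sets $P$ and $A$ from the last proof. Put $\Delta=(1-\varepsilon)D$ with $0<\varepsilon\ll1$ rational. By \cite[Lemma 2.1]{LX24}, every Koll\'ar valuation of $(X,\Delta)$ lies in $\cD(X,D)$, and it is a Koll\'ar valuation of $X$.

Conversely, a Koll\'ar valuation of $X$ in $P$ is divisorial. Its extraction is plt, and it is lc after adding the strict transform of $D$. So it stays plt after adding the strict transform of $\Delta$. Hence $X$ and $(X,\Delta)$ have the same Koll\'ar valuations in $P$.

Choose a log resolution on which the closure $\overline P$ is a full subcomplex of $\cD(X,D)$. Let $G$ be the sum of the divisors given by the vertices outside $\overline P$. Let $f_1$ be a rational function which is a local equation of $G$ at the generic points of all lc strata. Then an lc place $v$ lies in $\overline P$ if and only if $v(f_1)=0$.

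On the copy of $T$ attached to the pair $(1,a_1)$, put $f_2=t_1^{-2}$ and $f_3=y_0^{-2}t_1^{-1}$. By \eqref{eq-values}, on $P$ the vector $(v(f_2),v(f_3))$ is a positive multiple of $(1,2a_1)$. The points of $\overline P\setminus P$ come from the directions at infinity of $P$, so they satisfy $v(f_2)=0$. Therefore $(0,1,2n)$ is attained by a Koll\'ar valuation if and only if $n\in A$.
\end{proof}

\end{document}
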